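# Generic Hitchin representations in every type: Jordan projections and a classification of strong density

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $O$ is a closed orientable hyperbolic 2-orbifold other than a sphere with three cone points, and $\Gamma=\pi_1^{\rm orb}(O)$. We write $S(p_1,\dots,p_k)$ and $T(p_1,\dots,p_k)$ for the sphere and the torus with cone points of the given orders.

Let $G$ be the identity component of the split real form of a complex simple adjoint group. Let $\lambda:G\to\overline{\mathfrak a^+}$ be its Jordan projection and $w_0$ the longest element of its Weyl group. One has $w_0\ne-1$ exactly in types $A_n$ ($n\ge2$), $D_{2n+1}$ and $E_6$.

Let $\mathcal H\subset\operatorname{Hom}(\Gamma,G)$ be a component of Hitchin representations, and put $\lambda_\gamma(\rho)=\lambda(\rho(\gamma))$. A property is *generic* if it holds outside a countable union of proper analytic subsets of $\mathcal H$. A representation is *strongly dense* if any two non-commuting elements generate a subgroup with Zariski dense image. A subgroup of $\Gamma$ is *non-elementary* if it is not virtually cyclic.

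### Previous results

Fix $0\neq\xi\in\mathfrak a^*$ and $c\in\mathbb R$. Jung [J1, Theorem 1.4] proved that generically $\xi(\lambda_\gamma)\ne c$, provided that $\xi=-w_0\xi$ or that $\gamma$ is homologically nontrivial. There $\gamma$ is primitive and not conjugate to its inverse, and the orbifolds $S(2,2,p,q)$ and $S(2,2,2,2,p)$ are excluded. He deduced that generic Hitchin representations are strongly dense when $w_0=-1$ and the cone orders are odd [J1, Theorem 1.3]. He expected strongly dense orbifold groups to exist in the other types too. His later theorem that strong density is not an open condition [J2] also assumes $w_0=-1$.

Two points in the statements of [J1] need care.

* The homological case is stated for all classes that are nonzero in $H_1(\Gamma;\mathbb Z)$. Its proof uses a nonzero algebraic intersection number, so it applies to classes that are nonzero in $H_1(\Gamma;\mathbb Q)$.
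* Theorem 1.3 there allows one cone point of even order. In that case two conjugate involutions generate an infinite dihedral group, so strong density cannot hold.

Strong density was introduced in [BGGT]. For surfaces, Long–Reid–Wolff [LRW] proved that it is generic among $\mathrm{PSL}_n(\mathbb R)$-Hitchin representations, and Breuillard–Guralnick–Larsen [BGL] constructed strongly dense surface groups in complex semisimple groups. Alessandrini–Lee–Schaffhauser [ALS] classified orbifold Hitchin components without Zariski dense representations.

### New results

**Theorem A.** Let $\gamma\in\Gamma$ have infinite order.

1. The function $\xi\circ\lambda_\gamma$ is non-constant for every $\xi\in\mathfrak a^*$ with $w_0\xi\neq\xi$.
2. The map $\lambda_\gamma:\mathcal H\to\mathfrak a$ is a submersion outside a proper analytic subset in each of these cases: (a) $O$ is a surface; (b) $w_0=-1$; (c) $\gamma\neq0$ in $H_1(\Gamma;\mathbb Q)$.
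3. Some hypothesis is needed in 2. For $O=T(p)$ with $p$ odd, there is a primitive element of infinite order, not conjugate to its inverse, whose middle eigenvalue is $1$ in every $\mathrm{PSL}_3(\mathbb R)$-Hitchin representation.

Since $\Gamma$ is countable, 2(a) gives the following.

**Corollary 1.** Let $O$ be a surface, $G$ of any type, and $\mathcal N\subset\mathfrak a^+$ a countable union of proper analytic subsets. For generic $\rho$, we have $\lambda(\rho(\gamma))\notin\mathcal N$ for all $\gamma\ne1$.

This removes the hypothesis $w_0=-1$ from the main theorem of [J1] and replaces hyperplanes by analytic sets. It also answers [J1, Question 1.1]: generically, no nontrivial element of a surface group has middle eigenvalue $1$ in $\mathrm{PSL}_{2k-1}(\mathbb R)$.

**Theorem B.** A generic $\rho\in\mathcal H$ maps every non-elementary subgroup of $\Gamma$ to a Zariski dense subgroup if and only if $(O,G)$ is not in this table.

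| | $O$ | type of $G$ |
|---|---|---|
| (E1) | $S(2,2,2,2,2)$, or $S(2,2,2,n)$ with $n\ge5$ | $A_2,A_3$ |
| (E1) | $S(2,2,2,4)$ | $A_2,\dots,A_5,D_5$ |
| (E1) | $S(2,2,2,3)$ | $A_2,\dots,A_7,D_5,D_7$ |
| (E2) | $T(p)$ with $p\equiv2\pmod 4$ | $A_2$ |
| (E2) | $T(2)$ | $A_3$ |

In (E1), no $\rho\in\mathcal H$ is Zariski dense. In (E2), there is one non-elementary subgroup whose image is never Zariski dense.

**Corollary 2.** For every $G$, generic Hitchin representations are strongly dense if all cone orders are odd. Otherwise none is.

Indeed, if $\Gamma$ has no involution, its elementary subgroups are cyclic and $O$ is not in the table. Otherwise $\Gamma$ contains an infinite dihedral group.

Corollary 2 confirms Jung's expectation in all the missing types. The obstruction (E1) is the one in [ALS]; to my knowledge (E2) is new. Part 2(a) of Theorem A is a short deduction from known theorems, along the lines of [LRW, BL, BGL]. That argument passes to free quotients, which kill torsion, so the orbifold statements need a different method.

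Triangle orbifolds, which [J1] also excludes, are not treated. Nor do we determine all elements for which the conclusion of A.2 fails.

## 2. Preliminaries

### The modules $V_m$

Let $V_m$ be the space of real trigonometric polynomials of degree at most $m$ on $S^1=\partial\mathbb H^2$. The action $(gP)(g\theta)=g'(\theta)^mP(\theta)$ makes it the irreducible $\mathrm{PSL}_2(\mathbb R)$-module of dimension $2m+1$. A nonzero element has at most $2m$ zeros, counted with multiplicity.

The *jet* of $P$ at $x$ is the expansion of $P(x+y)$ modulo $y^m$. The vector field
$$Q_{a,b}(\theta)=2\sin\tfrac{\theta-a}2\,\sin\tfrac{b-\theta}2\Big/\sin\tfrac{b-a}2\ \in V_1$$
generates the unit-speed translation from $a$ to $b$. Jets at two distinct points $a,b$ can be prescribed arbitrarily, and the solutions form an affine line with direction $Q_{a,b}^m$. Jets at three points determine $P$.

Let $g$ be hyperbolic of translation length $\ell$, and let $Q_g$ be the field from its repelling to its attracting fixed point. In a projective coordinate $z$ with attracting point $0$ and repelling point $\infty$, the module $V_m$ has the eigenbasis $z^i$ ($0\le i\le2m$), with eigenvalues $e^{(i-m)\ell}$. So $g$ contracts jets at its attracting point, and
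$$V_m=\mathbb RQ_g^m\oplus(g-1)V_m .$$
For a cocycle $u$, let $\operatorname{per}_g(u)$ be the coefficient of $Q_g^m$ in $u(g)$. This is the Margulis invariant, up to normalization.

### Standard facts

Let $\iota:\mathrm{PSL}_2(\mathbb R)\to G$ be the principal embedding, with Lie algebra $\mathfrak s$. Let $\mathcal T$ be a component of discrete faithful representations $j:\Gamma\to\mathrm{PSL}_2(\mathbb R)$ with $\iota\circ\mathcal T\subset\mathcal H$. Each $j$ makes $V_m$ a $\Gamma$-module.

**(F1)** The space of representations of a cocompact Fuchsian group in a semisimple group is smooth, with tangent space $Z^1$, at each representation without invariant vectors in the Lie algebra [We]. In particular $\mathcal T$ and $\mathcal H$ are connected analytic manifolds [Hi, ALS].

**(F2)** For $\rho\in\mathcal H$ and $\gamma$ of infinite order, $\rho(\gamma)$ is conjugate into $\exp\mathfrak a^+$ [La, FG]. On such elements $\lambda$ is analytic. For $g\in\exp\mathfrak a^+$, the derivative of $\lambda(e^{tY}g)$ at $t=0$ is the $\mathfrak a$-component of $Y$ [J1, §3].

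**(F3)** We have $\mathfrak g=\bigoplus_iV_{m_i}$, where the $m_i\ge1$ are the exponents [Ko]. The zero weight lines span $\mathfrak a$, and $w_0$ acts on the $i$-th one by $(-1)^{m_i}$. The map $\sigma$ equal to $(-1)^{m_i+1}$ on $V_{m_i}$ is an automorphism [Hi]. The even exponents are $2,4,\dots\le n$ for $A_n$, $2n$ for $D_{2n+1}$, and $4,8$ for $E_6$.

**(F4)** There are finitely many proper subalgebras containing $\mathfrak s$. They are semisimple, and if $w_0\neq-1$ they all lie in the fixed algebra $\mathfrak g^\sigma$ ([Dy]; see also [Sa]).

**(F5)** If $O$ has genus $g$ and cone orders $p_i$, then (see [We, ALS])
$$\dim H^1(\Gamma,V_m)=(2g-2)(2m+1)+\textstyle\sum_i\big(2m-2\lfloor m/p_i\rfloor\big).$$

Let $\Lambda<\Gamma$ be free of rank two. The spaces $Z^1(\Gamma,V_m)$ and $B^1(\Lambda,V_m)$ have constant dimension, so they form analytic vector bundles over $\mathcal T$. This gives:

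**(F6)** Each of the conditions "$\operatorname{per}_\gamma\neq0$ on $Z^1(\Gamma,V_m)$" and "$H^1(\Gamma,V_m)\to H^1(\Lambda,V_m)$ is nonzero" holds on a dense open subset of $\mathcal T$ as soon as it holds at one point.

## 3. Twisting and bending

Let $c$ be an essential simple closed curve, that is, one that avoids the cone points and bounds no disc with at most one cone point. The axes of its conjugates are its *walls*. Distinct walls are a uniformly positive distance apart. They cut $\mathbb H^2$ into *chambers*, which are the vertices of a tree.

An element of $\Gamma$ exchanges the two sides of a wall only if $c$ bounds a disc with exactly two cone points, both of order $2$. If $c$ bounds no such disc, we call it *two-sided*.

**Lemma 3.** Given $c$ and $\gamma$ of infinite order, there is a homeomorphism of $O$ carrying $c$ to a curve with a wall that crosses the axis of $\gamma$.

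*Proof.* The complement of the cone points carries a pseudo-Anosov map $f$. A power of $f$ lifts to a pseudo-Anosov map of a closed surface covering $O$. The iterates of a lift of $c$ converge projectively to a filling lamination, which crosses every closed geodesic. ∎

For a half-plane $h$ bounded by a wall, let $I_h$ be its closed arc at infinity, running counterclockwise from $h^-$ to $h^+$. Put $Q_h=Q_{h^-,h^+}$, and let $\phi_h^t$ be its flow. Fix a base chamber $\Omega$.

**Twisting.** On the chamber reached from $\Omega$ by entering $h_1\supset\dots\supset h_k$ in turn, set $E_t=\phi_{h_1}^t\cdots\phi_{h_k}^t$. This earthquake extends to a homeomorphism of $S^1$ conjugating $j$ to some $j_t\in\mathcal T$. Changing $\Omega$ conjugates $j_t$. For $t$ in an arithmetic progression, $j_t=j\circ\psi$ with $\psi$ induced by a power of the Dehn twist about $c$.

**Bending** (compare [JM]). For odd $m$, put $\epsilon(h)=1$. For even $m$, assume that $c$ is two-sided, co-orient it, and put $\epsilon(h)=\pm1$ according to whether entering $h$ agrees with the co-orientation. In both cases $\epsilon(h)Q_h^m$ is equivariant and changes sign when $h$ is replaced by its complement.

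For a chamber $\Omega'$, let $P_{\Omega'}=\sum\epsilon(h)Q_h^m$, summed over the half-planes entered on the way from $\Omega$ to $\Omega'$. Then $u(g)=P_{g\Omega}$ is a cocycle. Its affine action $g\cdot P=gP+u(g)$ satisfies $g\cdot P_{\Omega'}=P_{g\Omega'}$. Let $u_t$ be this cocycle for $j_t$.

The use of large twists in the next lemma is Jung's idea.

**Lemma 4.** For some $j$, we have $\operatorname{per}_\gamma\ne0$ on $Z^1(\Gamma,V_m)$ if $m$ is odd or if $\gamma\neq0$ in $H_1(\Gamma;\mathbb Q)$.

*Proof.* For odd $m$, choose $c$ by Lemma 3. For even $m$, choose a nonseparating $c$ having nonzero algebraic intersection with $\gamma$. Take $\Omega$ on the axis of $\gamma$, and let $h_1,\dots,h_k$ be the half-planes entered in one period. Then $\sum\epsilon(h_i)\neq0$.

The contribution of $h_i$ to $\operatorname{per}_\gamma(u_t)$ is invariant under conjugation. To compute it, base the earthquake just before $h_i$ and compose with $\phi_{h_i}^{-t/2}$. The attracting and repelling points of $j_t(\gamma)$ then tend to $h_i^+$ and $h_i^-$. So the contribution tends to $\epsilon(h_i)$, and $\operatorname{per}_\gamma(u_t)\to\sum\epsilon(h_i)$. ∎

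**Proof of Theorem A, parts 1 and 2.** Conjugate so that $\iota j(\gamma)\in\exp\mathfrak a^+$. By (F2) and (F3), the differential at $\iota j$ is
$$d\lambda_\gamma\big((u_i)_i\big)=\big(\operatorname{per}_\gamma(u_i)\,Q_\gamma^{m_i}\big)_i,\qquad u_i\in Z^1(\Gamma,V_{m_i}).$$
By Lemma 4 and (F6), for some $j$ its image contains the $(-1)$-eigenspace of $w_0$. This proves 1. In cases (b) and (c), the image is all of $\mathfrak a$ for some $j$. By analyticity, one such point suffices.

For (a), let $\mathbf G$ be the simply connected complex group. The variety $X=\operatorname{Hom}(\Gamma,\mathbf G)$ is irreducible [Li]. Some homomorphism from $\Gamma$ to a free group does not kill $\gamma$ [Ba], and nontrivial word maps on $\mathbf G$ are dominant [Bo]. So evaluation at $\gamma$ is a dominant map $X\to\mathbf G$. It is therefore a submersion on a dense Zariski open set.

A Fuchsian representation lifts to a smooth real point of $X$. A small neighbourhood of this point in $X(\mathbb R)$ is Zariski dense in $X$ and projects into $\mathcal H$. Hence $\rho\mapsto\rho(\gamma)$ is a submersion at some point of $\mathcal H$. By (F2), so is $\lambda_\gamma$. ∎

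## 4. Restricting cocycles to subgroups

Every non-elementary subgroup contains a free group of rank two. From now on $\Lambda<\Gamma$ is such a free group. The following is the core of Theorem B.

**Proposition 5.** The restriction $H^1(\Gamma,V_m)\to H^1(\Lambda,V_m)$ is nonzero for some $j\in\mathcal T$, except possibly when

* $m$ is even, $O$ is $S(2,2,2,2,2)$ or $S(2,2,2,n)$, and $H^1(\Gamma,V_m)=0$; or
* $m=2$ and $O=T(p)$ with $p\equiv2\pmod4$.

For odd $m$ this follows from Lemma 4, since coboundaries have zero periods. In the rest of §§4–5, **$m$ is even and we assume that the restriction vanishes for every $j$.** So $\Lambda$ has a fixed point in the affine action of every cocycle.

**Lemma 6.** Let $h_1\supset h_2\supset\cdots$ be the half-planes entered along an infinite ray of the tree starting at $\Omega$. Let $\{x\}=\bigcap I_{h_k}$ and $x_t=E_t(x)$. As $t\to\infty$, we have $x_t=h_1^+-\delta$ with $\delta>0$ and $\delta\asymp e^{-t}$. Moreover,
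$$\operatorname{jet}_{x_t}Q_{h_1}^m=-m\delta\,y^{m-1}+O(e^{-2t}),\qquad \sum_{k\ge2}\big\|\operatorname{jet}_{x_t}Q^m_{E_th_k}\big\|=O(e^{-2t}).$$

*Proof.* Write $I_k$ and $\phi_k^t$ for the arcs and flows. Each $I_{k+1}$ is compact in the interior of $I_k$. Since $x_t\in\phi_1^t(I_2)$, the claim about $\delta$ follows. The first formula follows from $Q_{h_1}(x_t)=\delta+O(\delta^2)$ and $Q_{h_1}'(x_t)=-1+O(\delta)$.

Suppose that $|I_h|\le\pi$ and that $z\in I_h$ is at distance $d$ from $\partial I_h$. At $z$ we have $Q_h=O(d)$ and $Q_h'=O(1)$, and the higher derivatives are $O(1/d)$. In a derivative of $Q_h^m$ of order less than $m$, each term has more undifferentiated factors than factors differentiated at least twice. So $\|\operatorname{jet}_zQ_h^m\|=O(d)$.

The maps $\phi_1^t$ on $I_2$ and $\phi_2^t$ on $I_3$ have derivative $O(e^{-t})$. As $x_t\in\phi_1^t\phi_2^t(I_3)$, its distance from $E_t(h_2^+)=\phi_1^t(h_2^+)$ is $O(e^{-2t})$. This bounds the term $k=2$.

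For $k\ge3$, the arcs $(\phi_1^t\phi_2^t)^{-1}E_t(I_k)$ are nested in $I_3$, and their consecutive walls are uniformly separated. Their lengths therefore decay geometrically, uniformly in $t$. Hence $\sum_{k\ge3}|E_t(I_k)|=O(e^{-2t})$. ∎

**The tripod argument.** Suppose that $c$ is two-sided. By Lemma 3 we may assume that a wall crosses the axis of some $\gamma\in\Lambda$. Choose distinct points $x_1,x_2,x_3$ that are the attracting points of $\gamma$, of $\gamma^{-1}$, and of a $\Lambda$-conjugate of $\gamma$. They define three distinct ends of the tree. Let $\Omega$ be the centre of their tripod, and let $h_{i,1}\supset h_{i,2}\supset\cdots$ be the three rays from $\Omega$.

Let $P_t$ be fixed by $\Lambda$ under the affine action of $u_t$. For $g\in\Lambda$ and a chamber $\Omega'$, we have $P_t-P_{g^k\Omega'}=j_t(g)^k(P_t-P_{\Omega'})$. Since $j_t(g)$ contracts jets at its attracting point, Lemma 6 gives
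$$\operatorname{jet}_{E_tx_i}P_t=\sum_k\epsilon(h_{i,k})\operatorname{jet}_{E_tx_i}Q^m_{E_th_{i,k}}=-\epsilon(h_{i,1})\,m\,\delta_i\,y^{m-1}+O(e^{-2t}).$$

The points $E_tx_i$ tend to the three distinct points $h_{i,1}^+$. Three jets determine a polynomial, so a subsequence of $e^tP_t$ converges to some $P\in V_m$. This $P$ vanishes to order exactly $m-1$ at each $h_{i,1}^+$, with leading coefficient of sign $-\epsilon(h_{i,1})$.

If $m\ge4$, this is impossible because $3(m-1)>2m$. If $m=2$ and $c$ is separating, the three signs agree. Then $P$ has another zero between any two of these three, so it has at least six zeros. This is also impossible.

A separating two-sided curve exists unless $O$ is $S(2,2,2,2,2)$, $S(2,2,2,n)$, $T(2,2)$ or $T(p)$. The tori have nonseparating two-sided curves, so for them only $m=2$ remains.

## 5. The four remaining families

Write $\Gamma=\ker\chi$ for a character $\chi:\Delta\to\{\pm1\}$, as follows.

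| $O$ | orbifold of $\Delta$ | $\chi$ on the cone generators |
|---|---|---|
| $S(2,2,2,2,2)$ or $S(2,2,2,n)$ | $O$ | trivial |
| $T(2,2)$ | $S(2,2,2,2,2)$ | $-1$ on four of the five |
| $T(p)$ | $S(2,2,2,n)$ with $n=2p$ | $-1$ on all four |

Fix a hyperbolic structure, so that $\Delta<\mathrm{PSL}_2(\mathbb R)$. A cocycle $u\in Z^1(\Delta,V_m\otimes\chi)$ defines the affine action $g\cdot P=\chi(g)gP+u(g)$, and hence an action on jets.

### Boundary jets

**Lemma 7.** There is a continuous equivariant assignment of a jet $J_u(x)$ to each $x\in S^1$. If a hyperbolic $g\in\Delta$ fixes $x$, then $J_u(x)$ is the only jet at $x$ fixed by $g$.

*Proof.* Choose a smooth equivariant map $f:\mathbb H^2\to V_m$, and let $o$ be the centre of the disc. By cocompactness, $k^{-1}\circ df_{ko}$ is bounded for $k\in\mathrm{PSL}_2(\mathbb R)$. The translation $k_t$ of length $t$ from $o$ towards $x$ contracts jets at $x$ by $O(e^{-t})$, uniformly in $x$. So $\operatorname{jet}_xf(k_to)$ converges uniformly. Call the limit $J_u(x)$.

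The same estimate gives the same limit along any ray ending at $x$, which proves equivariance. Uniqueness holds because the linear part of $g$ has no eigenvalue of modulus $1$ on jets at $x$. ∎

Let $Z$ be the set of triples of distinct points such that, for every $u$, some $P\in V_m$ has jet $J_u$ at all three points. It is $\Delta$-invariant, and closed in the space of triples of distinct points.

Let $\psi\in\operatorname{Aut}\Delta$ be induced by a power of a Dehn twist. It preserves $\chi$, so our assumption applies to $j\circ\psi$ and $u\circ\psi$ on $\Gamma$. Thus $\psi(\Lambda)$ fixes some $P$. By Lemma 7, $P$ has jet $J_u$ on the whole limit set of $\psi(\Lambda)$. Therefore:

$(*)$ For every such $\psi$, the set $Z$ contains all triples in the limit set of $\psi(\Lambda)$.

### Reduction to one polygon

In $\mathbb H^2/\Delta$, let $c$ bound a disc with two cone points of order $2$. For $T(2,2)$, let this disc contain the cone point where $\chi=1$. Let $D$ be the complementary disc. Then $\Delta=A*_{\langle c\rangle}B$, where $A=\pi_1^{\rm orb}(D)$ and $B$ is infinite dihedral.

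In $D$ choose disjoint arcs, one cutting off each cone point of order $2$. Spin them around $c$, following Thurston: a lift that crosses a chamber between the adjacent half-planes $h$ and $h'$ is replaced by the geodesic $h^+h'^+$. These geodesics cut the open chambers into ideal polygons, all equivalent under $\Delta$ to one polygon $\Pi$. There are two possibilities.

* With five cone points, $\Pi$ is a triangle $x_1x_2x_3$. We have $A=\langle s_1\rangle*\langle s_2\rangle*\langle s_3\rangle$, where the involution $s_i$ exchanges $x_i$ and $x_{i+1}$, and $c=s_3s_2s_1$.
* With four cone points, we may take $\Pi$ to have the vertices $k\alpha$, where $\alpha=2\pi/n$. We have $A=\langle r\rangle*\langle s\rangle$, where $r$ is rotation by $\alpha$ and the involution $s$ exchanges $0$ and $\alpha$. Here $c=r^{-1}s$.

**Lemma 8.** Any closed $\Delta$-invariant set of triples satisfying $(*)$ contains three vertices of $\Pi$.

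*Proof.* First we show that, for every essential simple closed curve $d$, the set contains a triple whose open triangle meets no wall of $d$. If no axis of $\Lambda$ crosses a wall, any triple in its limit set will do, since its sides are limits of axes. Otherwise take the tripod of §4 and apply powers of the Dehn twist about $d$. By the first assertion of Lemma 6, the triples converge to $(h_{i,1}^+)_i$, whose open triangle lies in a chamber.

Next choose $d$ so that it meets $D$ in parallel copies of the chosen arcs, using each at least once, and meets the other disc in arcs separating its two cone points. With four cone points, use one arc on each side. With five, number eight points cyclically on $c$, and join them by $(14)(23)(56)(78)$ in $D$ and by $(18)(27)(36)(45)$ outside. The result is connected.

Lifts of $d$ follow paths without backtracking in the tree of $c$. Let $d_k$ be the image of $d$ under $k$ Dehn twists about $c$. By Lemma 6 again, every side $h^+h'^+$ of every polygon is a limit of walls of $d_k$.

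For each $k$, take a triple in the set whose open triangle misses the walls of $d_k$. Since $\Delta$ acts cocompactly on triples, we may assume that these converge. The open limit triangle meets no side of any polygon. The polygons have dense union, so the triangle is inscribed in one of them. ∎

To build cocycles we use the following remark. An affine action of $A$ with linear part $V_m\otimes\chi$ extends to $\Delta$ if $c$ has a fixed point: let $B$ fix that point.

### The case $S(2,2,2,2,2)$

Given $u$, Lemma 8 provides $P$ with jet $J_u(x_i)$ at each $x_i$. The involution $s_i$ preserves the line of polynomials having these jets at $x_i$ and $x_{i+1}$. As $m$ is even, it fixes the direction vector $Q_{x_i,x_{i+1}}^m$. Having finite order, it fixes the line pointwise. So $A$ fixes $P$.

The fixed set of $c$ is then the line $P+\mathbb RQ_c^m$. The involutions of $B$ preserve this line, and fix it pointwise for the same reason. So $u$ is a coboundary, and $H^1(\Gamma,V_m)=0$.

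### The case $T(2,2)$, $m=2$

Since $6>\dim V_2$, there are jets $J_i$ at the points $x_i$ that do not come from one polynomial. Let $s_i$ fix a polynomial with jets $J_i$ and $J_{i+1}$. Then $s_i$ exchanges these two jets, so $c$ fixes $J_1$.

As $\chi(c)=-1$, the linear part of $c$ has only negative eigenvalues. So $c$ has a fixed point, and the action extends to $\Delta$. Lemma 7 gives $J_u(x_i)=J_i$, contradicting Lemma 8.

### Preparation for the last two cases

Put $\eta=\chi(r)$, and note that $\chi(c)=1$. Let $K_\alpha$ be the space of jets $J(y)$ for which some $P\in V_m$ satisfies
$$\operatorname{jet}_0P=J,\qquad\operatorname{jet}_\alpha P=\eta J,\qquad P^{(m)}(\alpha)=\eta P^{(m)}(0).\tag{1}$$
Given such a $P$, let $r$ fix $0\in V_m$ and let $s$ fix $P$. Then $c\cdot P-P=\eta P(\cdot+\alpha)-P$ vanishes to order $m+1$ at $0$, so it lies in $(c-1)V_m$. Thus $c$ has a fixed point, the action extends to $\Delta$, and $J_u(k\alpha)=\eta^kJ$.

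Let $\beta_1,\beta_2,\beta_3$, in counterclockwise order, be vertices of $\Pi$ forming a triple in $Z$. Put $\epsilon_i=\eta^{\beta_i/\alpha}$. We have shown:

$(**)$ For every $J\in K_\alpha$, some $P\in V_m$ has jet $\epsilon_iJ$ at $\beta_i$ for $i=1,2,3$.

Let $\omega_i$ be the angles of the Euclidean triangle with vertices $e^{\sqrt{-1}\beta_i}$, and put $\kappa_i=\cot\omega_i$. Define $N(\theta)=\prod_i\sin^2\frac{\theta-\beta_i}2\in V_3$. From
$$N(\beta_1+y)=\sin^2(y/2)\,\sin^2(\omega_3-y/2)\,\sin^2(\omega_2+y/2)$$
we obtain, with indices modulo $3$ and $C=4/\prod\sin\omega_i$,
$$\frac1{N(\beta_i+y)}=C\,\frac{a_i+b_iy+O(y^2)}{y^2},\qquad a_i=\kappa_{i+1}+\kappa_{i-1}>0,\quad b_i=\kappa_{i-1}^2-\kappa_{i+1}^2.\tag{2}$$

### The case $T(p)$, $m=2$

Here $\eta=-1$. Adding $Q_{0,\alpha}^2$ to $P$ increases $P''(0)$ and $P''(\alpha)$ by the same nonzero amount. So (1) is solvable for every $J$.

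For $P\in V_2$, the residues of $P/N$ on $\mathbb C/2\pi\mathbb Z$ sum to zero. By (2), this says that $\sum_i\big(a_iP'(\beta_i)+b_iP(\beta_i)\big)=0$. Applying $(**)$ to $J=y$ and to $J=1$ gives
$$\textstyle\sum\epsilon_ia_i=\sum\epsilon_ib_i=0 .$$
The signs cannot all agree, so we may assume that $\epsilon_2=\epsilon_3=-\epsilon_1$. The equations become $\kappa_1=0$ and $\kappa_2=\kappa_3$. Hence
$$(\beta_1,\beta_2,\beta_3)=(\beta_1,\ \beta_1+\pi/2,\ \beta_1-\pi/2),\tag{3}$$
and $\pi/2$ is an odd multiple of $\alpha=\pi/p$. That is, $p\equiv2\pmod4$.

### The case $S(2,2,2,n)$

Here $\eta=1$. By (F5), $\dim H^1(\Gamma,V_m)=m-2-2\lfloor m/n\rfloor$. So we may assume that $m\geq4$, and we must show that $(m,n)$ is $(4,3)$, $(4,4)$ or $(6,3)$.

Let $K$ be the space of jets realized by one polynomial at all three $\beta_i$. It contains $K_\alpha$, which has codimension at most one among jets. It does not contain $y^{m-1}$, since $3(m-1)>2m$. So $K=K_\alpha$, and this space has dimension $m-1$.

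Every even jet lies in $K_\alpha$: take $P$ symmetric under $\theta\mapsto\alpha-\theta$. So some $P$ has jet $y^{m-2}$ at all three points. Counting zeros gives $m\le6$.

If $m=6$, then $P$ is a multiple of $N^2$. By (2) the $a_i$ are equal, and the triangle is equilateral.

If $m=4$, then $P=LN$ with $L\in V_1$. By (2), $L(\beta_i)=Ca_i$ and $L'(\beta_i)=Cb_i$. Every $L\in V_1$ satisfies $L'(a)+L'(b)=\cot\frac{b-a}2\,\big(L(b)-L(a)\big)$. This yields
$$(\kappa_1-\kappa_2)(\kappa_1+\kappa_2-\kappa_3)=0$$
and its cyclic permutations. So either all $\kappa_i$ are equal, or two are equal and the third is $0$. The triangle is equilateral or right isosceles.

Thus the $\beta_i$ are vertices of a regular $\nu$-gon, with $(m,\nu)\in\{(4,3),(4,4),(6,3)\}$. In each case, the polynomials of period $2\pi/\nu$ form a space of dimension $m-1$, and each is determined by one jet. Their jets therefore fill $K$. It follows that $K_\alpha\subset K_{2\pi/\nu}$.

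It remains to show that $n=\nu$. Since $K_\alpha$ is a hyperplane not containing $y^{m-1}$, it contains a jet $J=y^{m-3}-\mu y^{m-1}$. Take $P$ as in (1), and replace it by $\frac12\big(P(\theta)-P(\alpha-\theta)\big)$. Then $P(y)=J(y)+O(y^{m+1})$.

The form $P\,d\theta/Q_{0,\alpha}^{m+1}$ is invariant under $\theta\mapsto\alpha-\theta$. Its residues at $0$ and $\alpha$ are equal and sum to zero, so they vanish. With $\kappa=\cot(\alpha/2)>0$, we have $Q_{0,\alpha}(y)=\sin y-\kappa(1-\cos y)$. Expanding $(y/Q_{0,\alpha})^{m+1}=\sum c_iy^i$ gives $c_1=(m+1)\kappa/2$. The residue at $0$ is $c_3-\mu c_1$, so
$$\mu=\frac{c_3}{c_1}=\frac{2m+3}{12}+\frac{(m+2)(m+3)}{24}\cot^2\frac\pi n .$$
Since $J\in K_{2\pi/\nu}$, the same formula holds with $\nu$ in place of $n$. Hence $n=\nu$. This completes the proof of Proposition 5. ∎

## 6. Proof of Theorem B and of Theorem A.3

The infinite group $\rho(\Lambda)$ is Zariski dense if and only if $\operatorname{Ad}\rho(\Lambda)$ spans $\operatorname{End}\mathfrak g$. One direction is Burnside's theorem. The other holds because the Lie algebra of the Zariski closure is a nonzero invariant subspace.

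So non-density defines an analytic subset of $\mathcal H$, and the same is true for any infinite subgroup. There are countably many $\Lambda$. To prove genericity, it therefore suffices to find, for each $\Lambda$, one $\rho$ with $\rho(\Lambda)$ Zariski dense.

**Lemma 9.** Suppose that $\rho_k\to\iota j$ and that no $\rho_k(\Lambda)$ is Zariski dense. Along a subsequence, the Lie algebra of its Zariski closure is $g_k\mathfrak h$, where $g_k\to1$ in $G$ and $\mathfrak s\subset\mathfrak h\subsetneq\mathfrak g$.

*Proof.* Pass to a subsequence along which these Lie algebras converge to a proper subalgebra $\mathfrak h$. It is invariant under $\iota j(\Lambda)$, hence under $\mathfrak s$. For $1\ne\gamma\in\Lambda$, the $k$-th algebra contains $\log\rho_k(\gamma)$, by (F2). So $\mathfrak h\cap\mathfrak s\neq0$, and therefore $\mathfrak s\subset\mathfrak h$.

By (F4), $\mathfrak h$ is semisimple, so $H^1(\mathfrak h,\mathfrak g/\mathfrak h)=0$. By Richardson's rigidity theorem [Ri], all nearby subalgebras of the same dimension are conjugate to $\mathfrak h$ by elements near $1$. ∎

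### The general case

Suppose that $w_0=-1$, or that some even exponent is not an exception in Proposition 5. By (F4) and (F6), there is a $j$ such that
$$Z^1(\Gamma,\mathfrak g)\to H^1(\Lambda,\mathfrak g/\mathfrak h)$$
is nonzero for each of the finitely many proper $\mathfrak h\supset\mathfrak s$. Choose $u$ outside all the kernels, and a smooth path $\rho_t$ through $\iota j$ tangent to $u$.

Suppose that $\rho_{t_k}(\Lambda)$ is not Zariski dense for some sequence $t_k\downarrow0$. By Lemma 9, it fixes a point of the orbit $G\cdot\mathfrak h$ close to $\mathfrak h$. The tangent space of this orbit is $\mathfrak g/\mathfrak h$, which has no $\Lambda$-invariant vectors. In a chart, the fixed points $y_k\to0$ satisfy
$$0=t_k\bar u(g)+(g-1)y_k+o(t_k+|y_k|)$$
for both generators $g$ of $\Lambda$, where $\bar u=u\bmod\mathfrak h$. Hence $y_k=O(t_k)$. A limit of $y_k/t_k$ exhibits $\bar u|_\Lambda$ as a coboundary, a contradiction.

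By (F3) and (F5), the pairs not yet covered are (E1), and $T(p)$ with $p\equiv2\pmod4$ in types $A_2$ and $A_3$.

### The exceptions (E1)

Here $Z^1(\Gamma,\mathfrak g)=Z^1(\Gamma,\mathfrak g^\sigma)+B^1(\Gamma,\mathfrak g)$. By (F1), every representation near $\iota j$ is conjugate into $G^\sigma$. By analyticity, no $\rho\in\mathcal H$ is Zariski dense.

### The exceptions (E2), and Theorem A.3

Let $O=T(p)$. Let $G$ have type $A_2$ with $p$ arbitrary, or type $A_3$ with $p=2$. Keep the notation of §5.

Define $\hat\rho_0:\Delta\to\operatorname{Aut}\mathfrak g$ to be $\iota j$ on $\Gamma$ and $\sigma\cdot\iota j$ on $\Delta\setminus\Gamma$. As a $\Delta$-module, $\mathfrak g$ is $V_1\oplus(V_2\otimes\chi)$, with an extra summand $V_3$ in type $A_3$. We have
$$H^1(\Gamma,V_m)=H^1(\Delta,V_m)\oplus H^1(\Delta,V_m\otimes\chi).$$
By (F5), $H^1(\Delta,V_1\otimes\chi)=H^1(\Delta,V_2)=0$, and $H^1(\Delta,V_3\otimes\chi)=0$ when $p=2$. So $Z^1(\Delta,\mathfrak g)\to Z^1(\Gamma,\mathfrak g)$ is onto. By (F1), every $\rho$ near $\iota j$ extends to a representation $\hat\rho$ of $\Delta$ near $\hat\rho_0$.

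*Proof of A.3.* Take a hyperbolic $\delta\in\Delta\setminus\Gamma$. In type $A_2$, the element $\rho(\delta^2)$ commutes with the outer automorphism $\hat\rho(\delta)$. So it is conjugate to its inverse transpose, and its middle eigenvalue is $1$. By analyticity this holds on all of $\mathcal H$. It also holds for the primitive root of $\delta^2$ in $\Gamma$. For odd $p$ there are no involutions in $\Gamma$, so that root is not conjugate to its inverse. ∎

Now let $p\equiv2\pmod4$. The element $q=r^{p/2}$ has order $4$, and $\chi(q)=-1$. Choose an involution $s'\in\Gamma$ other than $q^2$. The group $\langle q,s'\rangle$ is non-elementary.

The manifold of conjugates of $\mathfrak g^\sigma$ has dimension $5$, and its tangent space at $\mathfrak g^\sigma$ is $V_2\otimes\chi$. In this space $q$ fixes $\langle\cos2\theta,\sin2\theta\rangle$, while $s'$ fixes a conjugate of $\langle1,\cos2\theta,\sin2\theta\rangle$. These subspaces meet trivially, because a non-elementary group has no invariant vector. So the fixed submanifolds of $\hat\rho_0(q)$ and $\hat\rho_0(s')$ meet transversally.

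Elements of finite order deform only by conjugation, so the intersection persists for $\hat\rho$ near $\hat\rho_0$. Thus $\rho(\Gamma\cap\langle q,s'\rangle)$ normalizes a conjugate of $\mathfrak g^\sigma$ for all $\rho$ near $\iota j$. By analyticity, it is never Zariski dense. This proves the assertion about (E2).

### The last case: $\mathrm{PSL}_4(\mathbb R)$ and $T(p)$ with $p\equiv2\pmod4$

Suppose that $\rho(\Lambda)$ is never Zariski dense. We show that $p=2$. By the argument of the general case, the restriction on $H^1(\Gamma,V_2)$ vanishes for every $j$. So §5 applies with $m=2$.

Each $\rho\in\mathcal H$ has a continuous equivariant limit map from $S^1$ to full flags in $\mathbb R^4$. It sends distinct points to transverse flags, and attracting points to attracting flags [La].

Given transverse flags $F',F''$, let $M=\operatorname{diag}(1,-1,-1,1)$ in a basis adapted to them. Call $(F,F',F'')$ *balanced* if $MF^1\subset F^3$. Three flags that are self-orthogonal for one symplectic form are balanced, because the eigenspaces of $M$ are then orthogonal.

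By Lemma 9 and (F4), for $\rho$ near $\iota j$ the attracting flags of $\rho(\Lambda)$ are self-orthogonal for a common symplectic form. By analyticity and continuity, all triples in the limit set of $\Lambda$ have balanced flags for all $\rho\in\mathcal H$. The same holds for each $\psi(\Lambda)$.

Apply Lemma 8 to the set of triples in $Z$ whose flags are balanced, in every order, for every $\rho$. This set is $\Delta$-invariant because conjugation by $\Delta$ preserves $\mathcal H$. By (3), after rotating by a power of $r$, the flags at $(\alpha,\alpha+\pi/2,\alpha-\pi/2)$ are always balanced. The last two points are even multiples of $\alpha$.

**A deformation.** Put $R=r^2$, and let $b$ be $r$ times an involution of $B$. Then
$$\Gamma=\langle R,b,c\mid R^p=1,\ bcb^{-1}=Rc\rangle,$$
where $c$ fixes $0$ and $Rc$ fixes $\alpha$. Identify these elements with their Fuchsian images. Let $F_0,F_1,F_2$ be the Fuchsian flags at $0,\alpha,2\alpha$, and fix Plücker vectors for $F_0$ and $F_2$. Let $F$ be a flag near $F_1$ for which the ratios
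$$\frac{F^i\wedge F_0^{4-i}}{F^i\wedge F_2^{4-i}},\qquad i=1,2,3,\tag{4}$$
have the same values as for $F_1$.

Multiply $c$ by a unipotent element near $1$ fixing $F_0$, to obtain $c_F$ with $c_FF=R^{-1}F$. Then $c_F$ has the eigenvalues of $c$. The element $Rc_F$ fixes $F$ and acts on the Plücker vectors of $F_0$ as $Rc$ does. By (4) and preservation of volume, it has the eigenvalues of $Rc$. These are distinct, so $Rc_F=b_Fc_Fb_F^{-1}$ for some $b_F$ near $b$.

This defines a Hitchin representation whose flag at $\alpha$ is $F$ and whose flags at the even multiples of $\alpha$ are unchanged.

**The computation.** Identify $\mathbb R^4$ with the binary cubics. The Fuchsian flag at $\alpha+\theta$ consists of the multiples of $l^3$, $l^2$ and $l$, where $l=X+\tan(\theta/2)Y$. Put $\tau=\tan(\alpha/2)$. For the flags at $\alpha\pm\pi/2$, the eigenspaces of $M$ are
$$\langle X^3+3XY^2,\ 3X^2Y+Y^3\rangle,\qquad\langle X^3-XY^2,\ X^2Y-Y^3\rangle .$$

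The condition $i=1$ in (4) holds when $F^1$ is spanned by $v=X^3+t(X^2Y-\tau^2Y^3)$. The condition $i=3$ says that $F^3$ contains $w=X^3+3\tau^2XY^2$.

On the pencil $F^2=\langle X^3,X^2Y+zXY^2\rangle$, the ratio for $i=2$ is a constant times $(\tau+2z)/(\tau-2z)$. Its derivative at $z=0$ is nonzero. So the condition $i=2$ can be solved for $F^2$, given any $F^1\subset F^3$ near $F_1^1\subset F_1^3$.

Fix a small $t\neq0$. It follows that every hyperplane near $F_1^3$ containing $v$ and $w$ also contains $Mv$. So $Mv\in\langle v,w\rangle$. Taking the part that is odd in $Y$, we see that $X^2Y-\tau^2Y^3$ is an eigenvector of $M$. Hence $\tau=1$, so $\alpha=\pi/2$ and $p=2$. This completes the proof of Theorem B. ∎
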